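\documentclass[10pt]{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\def\1{{\bf 1}}
\def\0{{\bf 0}}
\def\ev{{\bf e}}
\def\hv{{\bf h}}
\def\rv{{\bf r}}
\def\tv{{\bf t}}
\def\uv{{\bf u}}
\def\wv{{\bf w}}
\def\xv{{\bf x}}
\def\yv{{\bf y}}
\def\zv{{\bf z}}
\def\R{{\mathbb R}}
\def\half{\tfrac{1}{2}}

\title{Graphs with no $(0,1)$-vectors in the row space\\ other than the rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We construct connected graphs for which every nonzero $(0,1)$-vector in the real
row space of the adjacency matrix is a row of that matrix.
This disproves a conjecture of Akbari, Cameron and Khosrovshahi.
The smallest of our graphs has $3027$ vertices and all but $54$ eigenvalues equal
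to $0$, and every graph is an induced subgraph of one of our graphs.
\end{abstract}

\section{Introduction}

Let $G$ be a graph with adjacency matrix $A$.
We call $G$ {\em closed} if every nonzero $(0,1)$-vector in the row space of $A$
over $\R$ is a row of $A$.
A graph without edges is trivially closed.
The conjecture that there are no other closed graphs originates in the study of
the rank of graphs by Akbari, Cameron and Khosrovshahi~\cite{ack},
and is known as the ACK conjecture.
(It should not be confused with their conjecture on the maximum order of a reduced
graph of given rank, for which see~\cite{gmt}.)

For most graphs with an edge the required vector is easy to find.
If $A$ is nonsingular, or if $G$ is regular, then the all-ones vector will do.
If some edge lies in no triangle, then one can add the rows of its two endpoints.
Bera~\cite{b} proved the conjecture for graphs of diameter at least $4$,
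and Sciriha et al.~\cite{s} used null vectors to narrow down the class of
possible counterexamples.
A recent discussion of the conjecture and of related open questions is
given in~\cite{ks}.
Over the field with two elements the statement fails, because for the symplectic
graphs every nonzero vector in the row space is a row~\cite{gr2}.
As far as we know, the real case has remained open.

Here we show that the conjecture is false.
For every positive multiple $k$ of $6$ we construct a connected closed graph $G_k$
of rank $k(k+3)$, which contains all graphs on $k$ vertices as induced subgraphs.
So no condition on forbidden induced subgraphs holds for all closed graphs.
The construction is explicit, and the proof needs no computer.

Our construction resembles a method of Cioab\u{a}, Haemers and Vermette~\cite{chv},
who classified the graphs with all but two eigenvalues equal to $-2$ or $0$.
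They split off a coclique, so that
\begin{equation}\label{block}
A=\left[\begin{array}{cc} O & N\\ N^\top & B\end{array}\right].
\end{equation}
By eigenvalue interlacing (see~\cite{bh}) the rank of $N$ is at most the number of
positive eigenvalues of $A$.
This leaves few possibilities for the $(0,1)$-columns of $N$, and the remaining
rank conditions then pin down $B$.
In our construction we arrange that the rank of $N$ is exactly half the rank of $A$.
Then the first part of a $(0,1)$-vector in the row space is controlled by $N$ alone,
and it determines the second part modulo the row space of $N$.
The rows and columns of our matrix $N$ give a maximal pair of sets with binary scalar
products, of the kind studied in connection with $2$-level polytopes (see~\cite{kw}).
The difficulty is to find such a pair together with a suitable symmetric matrix $B$
with zero diagonal.

We also need the standard description of the cycle space of a graph
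(see~\cite[Chapter~14]{gr}).
Let $D$ be a directed multigraph without loops.
Label one vertex with $0$ and the others with distinct indeterminates,
and let $p_e$ be the label of the head of the edge $e$ minus the label of its tail.
A {\em relation} is a real vector $\omega$, indexed by the edges,
for which $\sum_e\omega_ep_e=0$.
A cycle of $D$, traversed in one of its two directions, gives a relation with entries
$0$ and $\pm1$, which we also call a {\em cycle}.
Two parallel edges count as a cycle.

\begin{lem}\label{cyc}
The space of relations is spanned by the cycles.
For each edge $e$, the space of relations with $\omega_e=0$ is spanned by
the cycles that avoid $e$.
\end{lem}

The second statement is the first one applied to $D-e$.
Throughout, vectors indexed by a set $V$ are regarded as functions on $V$.
We write $\ev_v$ for the unit vector of $v\in V$,
and $\1$ and $\0$ for the all-ones and the zero vector.
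The matrices $J$ and $O$ have all entries equal to $1$ and $0$, respectively.

\section{Closed graphs with a large coclique}\label{criterion}

Let $F$ be a graph with vertex set $V$ and adjacency matrix $B$, and let $W$ be a
subspace of $\R^V$.
Let $C$ be the set of all nonzero $(0,1)$-vectors in $W$.
The graph $G(F,W)$ is obtained from $F$ by adding $C$ as a coclique,
where $\zv\in C$ is joined to the vertices $v\in V$ with $\zv(v)=1$.
Its adjacency matrix $A$ has the form~(\ref{block}), and the rows of $N$ are the
vectors in $C$.

\begin{prp}\label{crit}
Suppose that the following four conditions hold.
\begin{itemize}
\item[(i)]
The set $C$ spans $W$.
\item[(ii)]
If $\rv\in W^\perp$, then $B\rv\in W$.
\item[(iii)]
If $\rv\in\R^V$ and $\rv^\top\zv\in\{0,1\}$ for all $\zv\in C$,
then $\rv\in W^\perp$, or $\rv-\ev_v\in W^\perp$ for some $v\in V$.
\item[(iv)]
For each $v\in V$, the only $(0,1)$-vector in $B\ev_v+W$ is $B\ev_v$.
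\end{itemize}
Then $G(F,W)$ is closed, and it has exactly $\dim W$ positive and $\dim W$ negative
eigenvalues.
\end{prp}

\noindent{\bf Proof.}
Since $A$ is symmetric, we may work with columns instead of rows.
By $(i)$ the column space of $A$ consists of the vectors
\[
\left[\begin{array}{c} N\rv\\ B\rv+\wv\end{array}\right]
\ \mbox{ with }\ \rv\in\R^V,\ \wv\in W,
\]
and $N\rv=\0$ if and only if $\rv\in W^\perp$.
Suppose that such a vector is a nonzero $(0,1)$-vector.
Then $(iii)$ applies to $\rv$.
If $\rv\in W^\perp$, then the first part is $\0$, and by $(ii)$ the second part
lies in $W$.
So the second part is some $\zv\in C$, and we have the column of the vertex $\zv$.
If $\rv-\ev_v\in W^\perp$, then the first part is $N\ev_v$, and by $(ii)$ the second
part lies in $B\ev_v+W$.
By $(iv)$ it equals $B\ev_v$, and we have the column of the vertex $v$.
Hence $G(F,W)$ is closed.

Put $d=\dim W=\mbox{rank}(N)$.
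The first parts of the above vectors form a space of dimension $d$.
By $(ii)$, so do the vectors whose first part is $\0$.
Thus rank$(A)=2d$.
Now we argue as in~\cite{chv}.
A nonsingular $d\times d$ submatrix of $N$ gives a nonsingular principal submatrix
$A'$ of $A$ of order $2d$, which has a zero principal submatrix of order $d$.
By interlacing, $A'$ has $d$ positive and $d$ negative eigenvalues.
So $A$ has at least $d$ of each sign, and therefore exactly $d$.
\hfill$\Box$

\section{Closed graphs of rank $k(k+3)$}\label{family}

From now on $k$ is a positive multiple of $6$, and $a,b,c,d$ denote elements of
$\{1,\ldots,k\}$.
We first define a graph $F_k$ and a subspace $W_k$, and then we verify the conditions
of Proposition~\ref{crit}.

\subsection{The graph $F_k$}

The vertex set of $F_k$ is $V=\{1,\ldots,k\}\times\{1,-1\}^k$, and
\[
(a,\xv)\ \mbox{ is adjacent to }\ (b,\yv)\ \mbox{ if and only if }\ x_b\neq y_a .
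\]
This rule is symmetric and gives no loops.
Let $B$ be the adjacency matrix of $F_k$.
The cells $V_a=\{a\}\times\{1,-1\}^k$ form an equitable partition of $F_k$.
Let $\uv_a$ be the characteristic vector of $V_a$.
Let $\hv_{a,b}$ be the vector that takes the value $x_b$ at each vertex $(a,\xv)$
of $V_a$, and vanishes outside $V_a$.
These $k+k^2$ vectors are mutually orthogonal, and we denote their span by $E$.
Every $\tv\in E$ has a unique expression
\[
\tv=\sum_a t_a\uv_a+\half\sum_{a,b}t_{a,b}\hv_{a,b},
\]
and we call the $k\times k$ matrix $(t_{a,b})$ the {\em coefficient matrix} of $\tv$.

\begin{lem}\label{bool}
If $\tv\in E$ is a $(0,1)$-vector, then each row of its coefficient matrix has at most
one nonzero entry.
If $t_{a,b}\neq0$, then $t_{a,b}=\pm1$, and $\tv$ coincides with
$\half(\uv_a+t_{a,b}\hv_{a,b})$ on $V_a$.
\end{lem}

\noindent{\bf Proof.}
Changing $x_b$ from $-1$ to $1$ increases $\tv(a,\xv)$ by $t_{a,b}$,
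so $t_{a,b}\in\{0,\pm1\}$.
If row $a$ had two nonzero entries, then $\tv$ would take three different values
on $V_a$.
If it has just one, then the two values on $V_a$ are $t_a\pm\half$, and so $t_a=\half$.
\hfill$\Box$

\begin{lem}\label{B}
For every $\rv\in\R^V$ the vector $B\rv$ lies in $E$, and its coefficient matrix has
entry $-\rv^\top\hv_{a,b}$ in position $(b,a)$.
In particular, for $v=(a,\xv)$ the coefficient matrix of $B\ev_v$ has entry $-x_b$ in
position $(b,a)$ for each $b$, and is zero outside column $a$.
\end{lem}

\noindent{\bf Proof.}
The entry of $B$ for the vertices $(b,\yv)$ and $(a,\xv)$ equals $\half(1-y_ax_b)$.
Therefore
\[
B=\half J-\half\sum_{a,b}\hv_{b,a}\hv_{a,b}^\top ,
\]
and $\1=\sum_a\uv_a$ lies in $E$.
\hfill$\Box$

\subsection{The subspace $W_k$}

We define a $k\times k$ matrix $P_k=(p_{a,b})$ whose entries are linear forms.
For $k=6$ it is the following matrix in $15$ indeterminates:
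\[
P_6=\left[
\begin{array}{cccccc}
\delta_1 & \delta_2 & \alpha_1 & \alpha_2 & \alpha_3 & \alpha_4\\
-\delta_2 & \delta_3 & \beta_4 & \beta_3 & \beta_1 & \beta_2\\
\beta_1-\gamma_1 & \gamma_4-\alpha_4 & \delta_2 & \delta_3 & \gamma_2 & \gamma_3\\
\beta_2-\gamma_2 & \gamma_3-\alpha_3 & -\delta_3 & \delta_1 & \gamma_4 & \gamma_1\\
\beta_3-\gamma_3 & \gamma_1-\alpha_1 & \alpha_2-\beta_2 & \alpha_4-\beta_4 & \delta_3 & \delta_1\\
\beta_4-\gamma_4 & \gamma_2-\alpha_2 & \alpha_3-\beta_3 & \alpha_1-\beta_1 & -\delta_1 & \delta_2
\end{array}
\right].
\]
The positions are partitioned into {\em classes}, and different classes use disjoint
sets of indeterminates.
There are two types of classes.
\begin{itemize}
\item
A class of {\em type I} has three indeterminates $\alpha,\beta,\gamma$.
It consists of three pairs of positions $(a,b)$, $(b,a)$, in six different rows.
The three pairs carry the forms
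\[
\alpha,\ \beta-\gamma;\qquad \beta,\ \gamma-\alpha;\qquad \gamma,\ \alpha-\beta .
\]
\item
A class of {\em type II} has one indeterminate $\delta$.
It consists of two diagonal positions, both carrying $\delta$, and a pair of positions
$(a,b)$, $(b,a)$ carrying $\delta$ and $-\delta$.
These positions lie in four different rows.
\end{itemize}
Thus $P_6$ has four classes of type I and three of type II.

For $k>6$ we divide the indices into consecutive groups of six.
In each diagonal block we put a copy of $P_6$ with new indeterminates.
For any two groups, we split the $36$ edges of the complete bipartite graph between
them into six perfect matchings, and each of these into two matchings with three edges.
Each matching with three edges gives three pairs of positions $(a,b)$, $(b,a)$ in six
different rows, and we make these into a class of type I with new indeterminates.
Any way of doing this is allowed.

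There are $k/2$ classes of type II and $k(k-2)/6$ classes of type I, so the number
of indeterminates is $k(k-1)/2$.
We write $a'=a+1$ if $a$ is odd, and $a'=a-1$ if $a$ is even.

\begin{lem}\label{P}
The matrix $P_k$ has the following properties.
\begin{itemize}
\item[(a)]
Each class has at most one position in each row and in each column.
\item[(b)]
The polynomial $\sum_{a,b}p_{a,b}\,p_{b,a}$ is zero.
\item[(c)]
The positions $(a,a)$ and $(a',a)$ are the only positions of type II in column $a$,
and the class of $(a,a)$ has no position in row $a'$.
\end{itemize}
\end{lem}

\noindent{\bf Proof.}
Part $(a)$ holds because the positions of a class lie in different rows, and each class
is invariant under transposition.
The contribution of a class to the sum in $(b)$ is
\[
2\alpha(\beta-\gamma)+2\beta(\gamma-\alpha)+2\gamma(\alpha-\beta)=0,
\ \mbox{ or }\ \delta^2+\delta^2-2\delta^2=0 .
\]
For $(c)$ it suffices to look at $P_6$.
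The indeterminate $\delta_1$ occurs on the diagonal in rows $1$ and $4$, and is absent
from rows $2$ and $3$.
Likewise $\delta_2$ occurs on the diagonal in rows $3$ and $6$ and is absent from rows
$4$ and $5$, and $\delta_3$ occurs on the diagonal in rows $2$ and $5$ and is absent from
rows $1$ and $6$.
\hfill$\Box$
\\

For $\tv\in E$ we define the linear form
\[
s(\tv)=\sum_{a,b}t_{a,b}\,p_{a,b},
\]
and we put
\[
W_k=\{\tv\in E\ :\ s(\tv)=0\},\qquad G_k=G(F_k,W_k).
\]
Every indeterminate is itself an entry of $P_k$, so $s$ maps $E$ onto the space of all
linear forms.
Hence
\[
\dim W_k=k+k^2-k(k-1)/2=k(k+3)/2 .
\]

\subsection{The graph $G_k$}

\begin{thm}\label{main}
For every positive multiple $k$ of $6$, the graph $G_k$ is connected and closed.
It has $k(k+3)/2$ positive and $k(k+3)/2$ negative eigenvalues,
and all its other eigenvalues are equal to $0$.
\end{thm}

\noindent{\bf Proof.}
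Write $W=W_k$, and let $C$ be the set of nonzero $(0,1)$-vectors in $W$.
We have $\1\in C$.
This vertex of $G_k$ is adjacent to all of $V$, and every other vertex of $C$ has a
neighbour in $V$.
So $G_k$ is connected.
It remains to check the four conditions of Proposition~\ref{crit}.

The forms in a class of type I are the forms $p_e$ of an orientation of the complete
graph on four vertices, labelled $0,\alpha,\beta,\gamma$.
The forms in a class of type II are those of four parallel edges between $0$
and $\delta$.
So we can speak of the relations and the cycles of a class, and Lemma~\ref{cyc} applies.
In both multigraphs every edge lies on a cycle.
For a relation $\omega$ of a class we put
\[
\hv_\omega=\sum\omega_{a,b}\hv_{a,b},
\]
where the sum is over the positions of that class.
Different classes use different indeterminates, so $s(\tv)=0$ if and only if the
restriction of the coefficient matrix of $\tv$ to each class is a relation.
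With Lemma~\ref{cyc} it follows that $W$ is spanned by the vectors $\uv_a$ together with
the vectors $\hv_\omega$, where $\omega$ runs over the cycles of all classes.

\subsubsection{Condition $(i)$}

Clearly $\uv_a\in C$ for all $a$.
Let $\omega$ be a cycle of some class, and let $S(\omega)$ be the set of rows in which
it has a nonzero entry.
By Lemma~\ref{P}$(a)$ it has just one nonzero entry in each of these rows.
Therefore
\begin{equation}\label{z}
\zv_\omega^{\pm}=\half\Big(\sum_{a\in S(\omega)}\uv_a\ \pm\ \hv_\omega\Big)
\end{equation}
are nonzero $(0,1)$-vectors.
They lie in $W$, and hence in $C$.
Since $\zv_\omega^+-\zv_\omega^-=\hv_\omega$, the set $C$ spans $W$.

\subsubsection{Condition $(ii)$}

Let $\xi$ and $\eta$ be two assignments of real values to the indeterminates.
The bilinear form $\sum_{a,b}p_{b,a}(\xi)\,p_{a,b}(\eta)$ is symmetric, as is seen by
interchanging $a$ and $b$.
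By Lemma~\ref{P}$(b)$ it vanishes whenever $\xi=\eta$, so it vanishes identically.
This means that for every $\xi$ the vector
\[
\wv_\xi=\sum_{a,b}p_{b,a}(\xi)\,\hv_{a,b}
\]
satisfies $s(\wv_\xi)=0$, that is, $\wv_\xi\in W$.
Now let $\rv\in W^\perp$.
By Lemma~\ref{B} we have $B\rv\in E$, and the value of the form $s(B\rv)$ at $\xi$ is
\[
-\sum_{a,b}(\rv^\top\hv_{a,b})\,p_{b,a}(\xi)=-\rv^\top\wv_\xi=0 .
\]
So $B\rv\in W$.

\subsubsection{Condition $(iii)$}

Suppose that $\rv^\top\zv\in\{0,1\}$ for all $\zv\in C$.
The vectors $\uv_a$ and $\uv_a+\uv_b$ ($a\neq b$) belong to $C$.
Hence $\rv^\top\uv_a=1$ for at most one index $a$, and $\rv^\top\uv_b=0$ for all other
indices $b$.
For a cycle $\omega$, the numbers $\rv^\top\zv_\omega^+$ and $\rv^\top\zv_\omega^-$ lie
in $\{0,1\}$.
By~(\ref{z}), their sum is $\sum_{b\in S(\omega)}\rv^\top\uv_b$ and their difference is
$\rv^\top\hv_\omega$.

First assume that $\rv^\top\uv_a=0$ for all $a$.
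Then for every cycle $\omega$ both numbers are $0$, so $\rv^\top\hv_\omega=0$.
Thus $\rv\in W^\perp$.

Next assume that $\rv^\top\uv_a=1$.
Then for every cycle $\omega$,
\begin{equation}\label{values}
\rv^\top\hv_\omega=0\ \mbox{ if }\ a\notin S(\omega),\qquad
\rv^\top\hv_\omega=\pm1\ \mbox{ if }\ a\in S(\omega).
\end{equation}
Fix $b$, and consider the class of the position $(a,b)$.
This is its only position in row $a$.
By~(\ref{values}) and Lemma~\ref{cyc}, the linear function
$\omega\mapsto\rv^\top\hv_\omega$ on the relations of this class vanishes whenever
$\omega_{a,b}=0$.
So there is a number $x_b$ such that
\[
\rv^\top\hv_\omega=x_b\,\omega_{a,b}
\]
for all relations $\omega$ of the class.
Taking for $\omega$ a cycle through $(a,b)$, we find from~(\ref{values}) that $x_b=\pm1$.

Doing this for each $b$ gives a vertex $v=(a,\xv)$ of $F_k$.
For a cycle $\omega$ in the class of $(a,b)$ we have
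$\ev_v^\top\hv_\omega=x_b\,\omega_{a,b}=\rv^\top\hv_\omega$.
For a cycle $\omega$ in a class with no position in row $a$, both $\ev_v^\top\hv_\omega$
and $\rv^\top\hv_\omega$ are $0$.
Finally $\ev_v^\top\uv_c=\rv^\top\uv_c$ for all $c$.
So $\rv-\ev_v$ is orthogonal to a spanning set of $W$.

\subsubsection{Condition $(iv)$}

Let $v=(a,\xv)$, and let $\tv$ be a $(0,1)$-vector in $B\ev_v+W$.
Then $\tv\in E$, and by Lemma~\ref{B}
\begin{equation}\label{syn}
\sum_{c,d}t_{c,d}\,p_{c,d}=s(B\ev_v)=-\sum_b x_b\,p_{b,a}.
\end{equation}
By Lemma~\ref{P}$(a)$ the $k$ positions of column $a$ lie in $k$ different classes.
Each of these classes gives a nonzero contribution to the right hand side
of~(\ref{syn}), so each contains a nonzero entry of the coefficient matrix of $\tv$.
But by Lemma~\ref{bool} this matrix has at most one nonzero entry in each of its
$k$ rows.
Consequently it has exactly one nonzero entry in each of these $k$ classes,
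exactly one in each row, and no others.
If $t_{c,d}$ is the nonzero entry in the class of $(b,a)$, then~(\ref{syn}) gives
\begin{equation}\label{one}
t_{c,d}\,p_{c,d}=-x_b\,p_{b,a},\qquad t_{c,d}=\pm1 .
\end{equation}
We claim that always $(c,d)=(b,a)$.

If $b\notin\{a,a'\}$, then the class of $(b,a)$ has type I by Lemma~\ref{P}$(c)$.
Its six forms are distinct up to sign, so the claim follows from~(\ref{one}).
These entries occupy all rows except $a$ and $a'$.
So of the two entries in the classes of $(a,a)$ and $(a',a)$, one lies in row $a$ and
the other in row $a'$.
The class of $(a,a)$ has no position in row $a'$.
Hence its entry lies in row $a$, and the entry in the class of $(a',a)$ lies in row $a'$.
By Lemma~\ref{P}$(a)$ the two positions are $(a,a)$ and $(a',a)$, which proves the claim.

Now~(\ref{one}) gives $t_{b,a}=-x_b$ for all $b$.
By Lemma~\ref{bool} the value of $\tv$ at $(b,\yv)$ is $\half(1-x_by_a)$.
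Thus $\tv=B\ev_v$, and the proof of Theorem~\ref{main} is complete.
\hfill$\Box$

\subsection{The order of $G_6$}

\begin{prp}\label{order}
The graph $G_6$ has $3027$ vertices.
\end{prp}

\noindent{\bf Proof.}
We have $|V|=6\cdot2^6=384$.
By Lemma~\ref{bool}, a $(0,1)$-vector in $W_6$ is specified as follows.
In each class we choose a relation with entries $0,\pm1$, such that no row is used
twice, and for each unused row $a$ we choose a constant value $0$ or $1$ on $V_a$.

A class of type II has two such relations on each pair of its rows, six on all four
rows, and no other nonzero ones.
The three classes of type II miss the pairs of rows $\{2,3\}$, $\{4,5\}$ and $\{1,6\}$.
Call these pairs {\em special}.
A special pair lies in two classes of type II, and every other pair lies in one.
Two given classes of type II can be assigned disjoint pairs of rows in $19$ ways,
and all three in $10$ ways.
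So the classes of type II together use $0$, $2$, $4$ or $6$ rows in
\[
1,\qquad 36,\qquad 3\cdot6+3\cdot19\cdot4=246,\qquad 3\cdot6\cdot4+10\cdot8=152
\]
ways, respectively.
This gives $64+36\cdot16+246\cdot4+152=1776$ vectors that use no class of type I.

The nonzero relations with entries $0,\pm1$ in a class of type I are its four triangles
and its three quadrangles, each with two signs.
The triangles of the four classes occupy the rows
\[
\begin{array}{ll}
126,\ 145,\ 234,\ 356; & \quad 125,\ 136,\ 234,\ 456;\\
126,\ 134,\ 235,\ 456; & \quad 125,\ 134,\ 246,\ 356.
\end{array}
\]
No two of these sets are disjoint, so at most one class of type I is used.
Nine triangles leave three rows that contain a special pair, and can be completed
in $24$ ways.
The other seven can be completed in $20$ ways.
Three quadrangles leave a special pair, and can be completed in $8$ ways.
The other nine can be completed in $6$ ways.
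Hence $W_6$ contains
\[
1776+2(9\cdot24+7\cdot20)+2(3\cdot8+9\cdot6)=2644
\]
vectors with entries $0$ and $1$.
So $|C|=2643$, and $G_6$ has $2643+384=3027$ vertices.
\hfill$\Box$

\section{Conclusions}

By Theorem~\ref{main} and Proposition~\ref{order}, the ACK conjecture fails for a
connected graph with $3027$ vertices and rank $54$.
The larger members of the family show that counterexamples can have any prescribed
induced subgraph.

\begin{thm}\label{universal}
Every graph with at most $k$ vertices is an induced subgraph of $G_k$.
In particular, every graph is an induced subgraph of a connected closed graph.
\end{thm}

\noindent{\bf Proof.}
Let $H$ be a graph with vertex set $\{1,\ldots,n\}$, where $n\leq k$.
For $a\leq n$ define $\xv^a\in\{1,-1\}^k$ by $x^a_b=-1$ if $b<a$ and $b$ is adjacent to
$a$ in $H$, and $x^a_b=1$ otherwise.
For $b<a\leq n$ we have $x^b_a=1$.
So $(a,\xv^a)$ and $(b,\xv^b)$ are adjacent in $F_k$ precisely when $a$ and $b$ are
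adjacent in $H$.
\hfill$\Box$

\begin{cor}
If a new vertex is added to $G_k$, then either it is isolated, or it has the same
neighbours as an old vertex, or the rank increases by $2$.
\end{cor}

\noindent{\bf Proof.}
Bordering a symmetric matrix symmetrically with a vector outside its row space increases
the rank by $2$.
\hfill$\Box$
\\

The proof that $G_k$ is closed works over any field of characteristic different
from $2$, provided $W_k$ and $C$ are defined over that field.
For a $(0,1)$-vector $\tv\in E$, each coefficient of $s(\tv)$ is a sum of at most four
terms $\pm1$.
So if the characteristic is also different from $3$, then $C$, and hence $G_k$, is the
same as over $\R$.
Together with the symplectic graphs of~\cite{gr2}, this shows that the statement of the
conjecture is false over every field.

We have no reason to believe that $G_6$ is the smallest counterexample, and we leave the
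minimum order and the minimum rank of a closed graph with an edge as open problems.
The vertices $\uv_1$ and $\uv_2$ of $G_k$ are nonadjacent and have no common neighbour.
We do not know whether a closed graph of diameter $2$ exists.

\begin{thebibliography}{99}

\bibitem{ack}
S. Akbari, P.J. Cameron and G.B. Khosrovshahi,
Ranks and signatures of adjacency matrices, manuscript, 2004,
{\tt webspace.maths.qmul.ac.uk/p.j.cameron/preprints/ranksign.pdf}.

\bibitem{b}
S. Bera,
Existence of a non-zero $(0,1)$-vector in the row space of adjacency matrices of simple
graphs, {\it Bull. Malays. Math. Sci. Soc.} (2025).

\bibitem{bh}
A.E. Brouwer and W.H. Haemers, {\it Spectra of Graphs}, Springer, 2012.

\bibitem{chv}
S.M. Cioab\u{a}, W.H. Haemers and J.R. Vermette,
The graphs with all but two eigenvalues equal to $-2$ or $0$,
{\it Des. Codes Cryptogr.} {\bf 84} (2017), 153--163.

\bibitem{gmt}
E. Ghorbani, A. Mohammadian and B. Tayfeh-Rezaie,
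On order and rank of graphs, {\it Combinatorica} {\bf 35} (2015), 655--668.

\bibitem{gr}
C. Godsil and G. Royle, {\it Algebraic Graph Theory}, Springer, 2001.

\bibitem{gr2}
C.D. Godsil and G.F. Royle,
Chromatic number and the $2$-rank of a graph,
{\it J. Combin. Theory Ser. B} {\bf 81} (2001), 142--149.

\bibitem{ks}
K. Kranthi Priya and K.C. Sivakumar,
Open problems on the null space and image space of the adjacency matrix,
arXiv:2611.08244 (2026).

\bibitem{kw}
A. Kupavskii and S. Weltge,
Binary scalar products,
{\it J. Combin. Theory Ser. B} {\bf 156} (2022), 18--30.

\bibitem{s}
I. Sciriha et al.,
Potential counter-examples to a conjecture on the column space of the adjacency matrix,
2025.

\end{thebibliography}

\end{document}
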